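\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}^\eta}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bu}{\bar{u}^\eta}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Gaussian fluctuations for moderate Riesz interactions]{A short proof
of the central limit theorem for moderately interacting particles with Riesz
potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Holzinger, and J\"ungel proved that diffusing particles with a mollified
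attractive or repulsive sub-Coulomb potential $|x|^{-\lambda}$ have
asymptotically Gaussian fluctuations. A short proof of their theorem is given.
It rests on one estimate: tested against a bounded function, the fluctuations
have moments of all orders that are bounded uniformly in the particle number
$N$. This estimate follows from the heat semigroup, the Fourier representation
of the force, and Gronwall's lemma. The proof needs no differentiability of the
initial density, yields a convergence rate, and enlarges the range of
mollification radii $N^{-\beta}$ from $\beta<1/(8\lambda+12)$ to
$\beta<1/(2\lambda+2)$. The two mean-field estimates on which the original
proof was built are recovered as corollaries.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The empirical measure of a large system of interacting diffusions is close to
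the solution of a nonlinear Fokker--Planck equation. For smooth forces, the
error has size $N^{-1/2}$ and is asymptotically Gaussian. In the moderate
regime, the force becomes singular as the number $N$ of particles grows, and
the classical estimates degenerate. Chen, Holzinger, and J\"ungel \cite{CHJ}
showed that the central limit theorem nevertheless holds for sub-Coulomb Riesz
potentials of either sign.

Their argument has three stages: a coupling of the particles with independent
copies, a mean-square estimate for a smoothed empirical measure, and an
iteration over backward dual problems whose length grows as the mollification
exponent decreases. In this paper, all three are replaced by a single Gronwall
estimate for the empirical measure itself.

\subsection{The setting}

Let $\Phi(x)=|x|^{-\lambda}$ on $\R^d$, and let $\xi\in C_0^\infty(\R^d)$ be a
radial probability density. For $\eta=N^{-\beta}$ and $\kappa=\pm1$, we set
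$$
  \xi^\eta=\eta^{-d}\xi(\cdot/\eta),\quad \chi^\eta=\xi^\eta*\xi^\eta,\quad
  V^\eta=\chi^\eta*\Phi,\quad K^\eta=\kappa\na V^\eta,\quad K=\kappa\na\Phi.
$$
The force is attractive if $\kappa=1$ and repulsive if $\kappa=-1$. The
particles solve
\begin{equation}\label{1.X}
  \dd X_i=(K^\eta*\mu^\eta_t)(X_i)\dd t+\sqrt{2\sigma}\dd W_i,\quad
  X_i(0)=\zeta_i,\quad\mbox{where }
  \mu_t^\eta=\frac1N\sum_{j=1}^N\delta_{X_j(t)}.
\end{equation}
The intermediate equation and the limit equation are
\begin{align}
  \pa_t\bu&=\sigma\Delta\bu-\diver(\bu K^\eta*\bu), & \bu_0&=u_0,
  \label{1.baru}\\
  \pa_t u&=\sigma\Delta u-\diver(uK*u), & u|_{t=0}&=u_0. \label{1.u}
\end{align}
For fixed $\eta$, the kernel $K^\eta$ is bounded together with all its
derivatives. Hence \eqref{1.X} and \eqref{1.baru} are well posed, and $\bu_t$
is the density of the solution to
\begin{equation}\label{1.barX}
  \dd\bar X_i=(K^\eta*\bu_t)(\bar X_i)\dd t+\sqrt{2\sigma}\dd W_i,\quad
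  \bar X_i(0)=\zeta_i;
\end{equation}
see \cite[Chap.~I]{Szn91}. We study the error and the fluctuations process
$$
  \nu_t=\mu_t^\eta-\bu_t,\qquad \F(t)=\sqrt N\nu_t.
$$
The limiting variance involves the solution $v=T_\phi^t$ to the backward
problem
\begin{equation}\label{1.back}
  -\pa_s v-\sigma\Delta v=(K*u)\cdot\na v-K*(u\na v)
  \quad\mbox{for }0<s<t,\qquad v(t)=\phi,
\end{equation}
where $K*(ug)=\sum_j K_j*(ug_j)$ for a vector field $g$. Problems \eqref{1.u}
and \eqref{1.back} are understood in the mild sense and are solved in Appendix
\ref{sec.pde}.

\subsection{State of the art}

Fluctuations in the moderate regime were first studied by Oelschl\"ager
\cite{Oel87}, for repulsive potentials approximating a Dirac mass. Jourdain
and M\'el\'eard \cite{JoMe98} worked with a logarithmic normalization, and
Huber \cite{Hub26} recently considered a cross-diffusion system with
logarithmic mollification radius. Without mollification, Gaussian fluctuations
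are known for kernels of Biot--Savart type \cite{WZZ23}, for kinetic systems
with Kato-class kernels \cite{HZZ26}, and for repulsive, locally
square-integrable Riesz potentials \cite{WaZh26}. To our knowledge, the only
previous proof for system \eqref{1.X} is the one in \cite{CHJ}.

Several of our tools come from earlier work. First, testing with the dual
solution and computing the conditional characteristic function is the strategy
of \cite{Oel87,CHJ}. Second, the semigroup approach to moderate interactions is
due to Flandoli, Leimbach, and Olivera \cite{FLO19}. Olivera, Richard, and
Toma\v{s}evi\'c \cite{ORT23} made it quantitative for singular kernels and
deduced bounds on trajectories from it; this is the closest method to ours.
They estimate a mollified empirical measure in Lebesgue norms, where the rate
is slower than $N^{-1/2}$. A mild formulation for the unmollified empirical
measure appears in \cite{BeCo21}. Third, stopping the dynamics before the error
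becomes large is a familiar device; see \cite{LaPi17,CHJ}. So is the separation
of variables in a convolution kernel by Fourier inversion. Fourth, our PDE
bounds shorten the argument of \cite[Appendix B]{CHJ}, which goes back to
\cite{CPZ04}.

What we add is the choice of the quantity to be estimated, a supremum over
bounded test functions taken \emph{outside} the expectation, and the
observation that the nonlinear estimate closes for this quantity at the rate
$N^{-1/2}$.

\subsection{Main results}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$ and set $p^*=d/(d-\lambda)$.
For $0<\lambda<d-2$, let $C_*$ be the best constant in
\begin{equation}\label{1.HLS}
  \int_{\R^d}h^2\,(|\Delta\Phi|*|w|)\dd x\le C_*\|w\|_{p^*}\|\na h\|_2^2.
\end{equation}
It is finite: since $|\Delta\Phi|=c|x|^{-\lambda-2}$, the
Hardy--Littlewood--Sobolev inequality bounds the left-hand side by
$C\|w\|_{p^*}\|h\|_{2d/(d-2)}^2$, and the Sobolev inequality applies
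\cite[Theorems 4.3 and 8.3]{LiLo01}. Our assumptions are the following.

\begin{itemize}
\item[(A1)] Parameters: $d\ge3$, $\sigma>0$, $\kappa=\pm1$, $0<\lambda<d-2$,
and $0<\beta<1/(2\lambda+2)$.
\item[(A2)] Randomness: The $W_i$ are independent Brownian motions. The
$\zeta_i$ are independent of them and i.i.d.\ with density
$u_0\in L^1(\R^d)\cap L^\infty(\R^d)$.
\item[(A3)] Initial density: $\|u_0\|_{p^*}<4\sigma/(p^*C_*)$.
\end{itemize}

Assumption (A3) is condition (A4a) of \cite{CHJ}, whose threshold is
$4\sigma/(p^*C')$ for a constant $C'$ admissible in \eqref{1.HLS}. The
restriction on $\beta$ means that
$$
  \delta:=\frac12-\beta(\lambda+1)>0.
$$
Throughout, $T>0$ is arbitrary, and constants $C$ are independent of $N$.

\begin{theorem}[Moment estimate]\label{thm.mom}
Let (A1)--(A3) hold and let $1\le q<\infty$. There exists $C>0$ such that for
all $N$, all $0\le t\le T$, and all $\phi\in C_b(\R^d;\C)$,
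$$
  \E|\langle\F(t),\phi\rangle|^q\le C\|\phi\|_\infty^q.
$$
\end{theorem}

Let $\mathscr F_s$ be the $\sigma$-algebra generated by
$\langle\F(r),\varphi\rangle$ for $r\le s$ and Schwartz functions $\varphi$.

\begin{theorem}[Central limit theorem]\label{thm.fluct}
Let (A1)--(A3) hold, let $\phi\in C_b^1(\R^d)$ be real-valued, and let
$\theta\in\R$. There exists $C>0$ such that for all $N$ and $0\le s<t\le T$,
\begin{align*}
  \E\bigg|\E\big(e^{\ii\theta\langle\F(t),\phi\rangle}\big|\mathscr F_s\big)
  &-\exp\bigg(\ii\theta\langle\F(s),T_\phi^t(s)\rangle
  -\sigma\theta^2\int_s^t\langle u_r,|\na T_\phi^t(r)|^2\rangle\dd r\bigg)
  \bigg| \\
  &\le C(N^{-\beta}+N^{-\delta}).
\end{align*}
\end{theorem}

This contains the main result of \cite{CHJ} (Theorem 5 there). That theorem
asserts convergence to zero for Schwartz functions $\phi$, under the stronger
conditions $\beta<1/(8\lambda+12)$ and $u_0\in W^{k,1}\cap W^{k,\infty}$ with
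$k>1/(2\beta)$. Its hypothesis that $\F(0)$ converges in mean to a Gaussian
field is not needed here.

\begin{corollary}[Limit law]\label{coro.law}
Under the assumptions of Theorem \ref{thm.fluct}, $\langle\F(t),\phi\rangle$
converges in law to a centered Gaussian variable with variance
$$
  \langle u_0,T_\phi^t(0)^2\rangle-\langle u_0,T_\phi^t(0)\rangle^2
  +2\sigma\int_0^t\langle u_r,|\na T_\phi^t(r)|^2\rangle\dd r.
$$
\end{corollary}

The other two theorems of \cite{CHJ} (Theorems 1 and 3 there) are not used in
our proof, but they follow from Theorem \ref{thm.mom}. Let
$Z^\eta=\xi^\eta*\Psi$, where $\Psi=c|x|^{-(d+\lambda)/2}$ is normalized such
that $V^\eta=Z^\eta*Z^\eta$.

\begin{corollary}[Mean-field estimates]\label{coro.mf}
Let (A1)--(A3) hold. For every $\alpha<\delta$ and $\gamma>0$,
\begin{align}
  \Prob\Big(\sup_{t\le T}\max_{i\le N}|X_i(t)-\bar X_i(t)|>N^{-\alpha}\Big)
  &\le CN^{-\gamma}, \label{1.prob}\\
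  \E\bigg(\sup_{t\le T}\|Z^\eta*\nu_t\|_2^2
  +\sigma\int_0^T\|\na Z^\eta*\nu_t\|_2^2\dd t\bigg)
  &\le CN^{-1+\beta(\lambda+2)}. \label{1.L2}
\end{align}
The last bound is of order $N^{-1/2-\eps}$ with $\eps>0$ if
$\beta<1/(2\lambda+4)$.
\end{corollary}

Section \ref{sec.key} explains the method and Section \ref{sec.eq} sets up the
equation for $\nu$. Theorems \ref{thm.mom} and \ref{thm.fluct} are proved in
Sections \ref{sec.mom} and \ref{sec.fluct}, and Corollary \ref{coro.mf} in
Section \ref{sec.mf}. The appendices contain the deterministic estimates.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Ideas of the proofs}\label{sec.key}

\subsection{Moment estimate}

The error $\nu$ solves a heat equation with a noise term, a linear drift, and a
quadratic drift. In the linear drift, the singular force is integrated against
$\bu$ and is therefore harmless. In the quadratic drift, we write $K^\eta$ as a
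superposition of plane waves of total mass $L\sim\eta^{-\lambda-1}$. This term
then becomes $L$ times an average of products
$\langle\nu,\phi_1\rangle\langle\nu,\phi_2\rangle$, where $\phi_1$ and $\phi_2$
are bounded and deterministic. A supremum norm does not see the frequency of a
plane wave, so no further power of $\eta$ is lost.

We stop the system when $L\langle\nu,\phi_1\rangle$ reaches order one on
average. Until then, the quadratic term behaves like a linear one, and
Gronwall's lemma gives $\langle\nu,\phi\rangle=O(N^{-1/2})$. Since
$LN^{-1/2}\sim N^{-\delta}$, this in turn shows that stopping is very unlikely.
The sign of the force plays no role.

\subsection{Central limit theorem}

Testing with $T_\phi^t$ leaves a martingale and two errors. One is $\F$ applied
to a function of size $\eta$, and the other is $\sqrt N$ times the quadratic
term. By Theorem \ref{thm.mom}, they are of order $\eta$ and $LN^{-1/2}$,
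respectively. In \cite{CHJ}, the first error is the reason for the iteration
and the regularity assumption, and the second one for the mean-square estimate.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The equation for the error}\label{sec.eq}

Let $(\mathscr G_t)$ be the filtration generated by all $\zeta_i$ and $W_i$.
The heat semigroup $P_t=e^{\sigma t\Delta}$ is a contraction on every
$L^q(\R^d)$, $1\le q\le\infty$, and
$\|\na P_tf\|_q\le Ct^{-1/2}\|f\|_q$. For a bounded continuous vector field
$g$, we define
\begin{align*}
  B_t^\eta g(x)&=\int_{\R^d}K^\eta(x-y)\cdot(g(x)-g(y))\bu_t(y)\dd y, \\
  Q_t(g)&=\langle\nu_t,g\cdot K^\eta*\nu_t\rangle,
\end{align*}
and we define $B_tg$ like $B^\eta_tg$ with $K,u$ in place of $K^\eta,\bu$. Thus
the right-hand side of \eqref{1.back} equals $B_s\na v$. Lemmas \ref{lem.K} and
\ref{lem.pde} in the appendices show that, for $t\le T$,
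\begin{equation}\label{3.B}
\begin{aligned}
  \|K^\eta*\bu_t\|_{W^{1,\infty}}&\le C, &\qquad
  \|B_t^\eta g\|_\infty&\le C\|g\|_\infty, \\
  \|\bu_t-u_t\|_1&\le C\eta, &
  \|(B_t^\eta-B_t)g\|_\infty&\le C\eta\|g\|_\infty.
\end{aligned}
\end{equation}

\begin{lemma}[It\^o's formula]\label{lem.ito}
Let $\psi$, $\na\psi$, and the distribution $f=(\pa_r+\sigma\Delta)\psi$ be
bounded continuous functions on $[s,t]\times\R^d$. Then
\begin{align*}
  \langle\nu_t,\psi(t)\rangle-\langle\nu_s,\psi(s)\rangle
  &=\frac{\sqrt{2\sigma}}{N}\sum_{i=1}^N\int_s^t
  \na\psi(r,X_i(r))\cdot\dd W_i(r) \\
  &\phantom{xx}+\int_s^t\big(\langle\nu_r,f+B_r^\eta\na\psi\rangle
  +Q_r(\na\psi)\big)\dd r.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $\psi\in C_b^{1,2}$. Otherwise, we replace $\psi$ by
$P_\eps\psi$ and let $\eps\to0$; then $\psi$, $\na\psi$, and $f$ are
approximated pointwise and boundedly. We apply It\^o's formula to
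$\psi(r,X_i(r))$ and average over $i$. From this, we subtract the expectation
of It\^o's formula for $\psi(r,\bar X_1(r))$. The interaction terms contribute
$\na\psi$ tested against
$$
  \mu^\eta K^\eta*\mu^\eta-\bu K^\eta*\bu
  =\nu K^\eta*\bu+\bu K^\eta*\nu+\nu K^\eta*\nu.
$$
As $K^\eta$ is odd, the first two terms give
$\langle\nu,B^\eta\na\psi\rangle$. The third one gives $Q(\na\psi)$.
\end{proof}

Next, we factorize $Q$. Let $e_k(x)=e^{\ii k\cdot x}$ and
$n_k=\ii\kappa k/|k|$. By Lemma \ref{lem.fourier}, there is a probability
measure $\rho$ on $\R^d$, depending on $\eta$, such that
\begin{equation}\label{3.K}
  K^\eta=L\int n_ke_k\,\rho(\dd k),\qquad
  L=c\eta^{-\lambda-1}=cN^{1/2-\delta}.
\end{equation}
Inserting $e_k(x-y)=e_k(x)e_{-k}(y)$, we find that
$$
  K^\eta*\nu_t=L\int\langle\nu_t,e_{-k}\rangle n_ke_k\,\rho(\dd k),\qquad
  Q_t(g)=L\int\langle\nu_t,e_{-k}\rangle
  \langle\nu_t,e_kn_k\cdot g\rangle\rho(\dd k).
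$$
For $p\ge2$, we introduce
$$
  R_t=L\bigg(\int|\langle\nu_t,e_{-k}\rangle|^p\rho(\dd k)\bigg)^{1/p},\qquad
  S_t(g)=\bigg(\int|\langle\nu_t,e_kn_k\cdot g\rangle|^p\rho(\dd k)\bigg)^{1/p}.
$$
The process $R$ is continuous and adapted. Since $\rho$ has mass one,
H\"older's inequality yields
\begin{equation}\label{3.Q}
  \|K^\eta*\nu_t\|_\infty\le R_t,\qquad |Q_t(g)|\le R_tS_t(g).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Moment estimate}\label{sec.mom}

We prove Theorem \ref{thm.mom}. We use the Burkholder--Davis--Gundy (BDG)
inequalities \cite[Chap.~IV]{ReYo99}: for a continuous martingale $M$ with
$M(0)=0$ and quadratic variation $[M]$, the quantities
$\E\sup_{r\le t}|M(r)|^p$ and $\E[M]_t^{p/2}$ are comparable up to constants
depending only on $p$.

\subsection{Preparations}

Fix $p>\max\{4,q/(2\delta)\}$; in particular, $p>q$. We define the stopping
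time
$$
  \tau=T\wedge\inf\bigg\{t\ge0:\int_0^tR_s^p\dd s\ge1\bigg\}
$$
and the nondecreasing function
$$
  a(t)=\sup\Big\{\E\big(|\langle\nu_s,\phi\rangle|^p\one_{\{s\le\tau\}}\big):
  s\le t,\ \phi\in C_b(\R^d;\C),\ \|\phi\|_\infty\le1\Big\}\le2^p.
$$
We claim that
\begin{equation}\label{4.claim}
  a(t)\le CN^{-p/2}+C\int_0^ta(s)\dd s\quad\mbox{for }t\le T.
\end{equation}
The right-hand side is nondecreasing in $t$. Hence, after separating real and
imaginary parts and mollifying, it suffices to bound
$\E(|\langle\nu_t,\phi\rangle|^p\one_{\{t\le\tau\}})$ for real
$\phi\in C_b^\infty(\R^d)$ with $\|\phi\|_\infty\le1$.

Let $\psi(s)=P_{t-s}\phi$ and $g_s=(t-s)^{1/2}\na\psi(s)$, so that $|\psi|\le1$
and $|g_s|\le C$. Lemma \ref{lem.ito} with $f=0$ gives
$\langle\nu_t,\phi\rangle=I_1+I_2+I_3$, where
\begin{align*}
  I_1&=\langle\nu_0,\psi(0)\rangle, \\
  I_2&=\frac1N\sum_{i=1}^NM_i(t),\qquad
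  M_i(r)=\sqrt{2\sigma}\int_0^r\na\psi(s,X_i(s))\cdot\dd W_i(s), \\
  I_3&=\int_0^t(t-s)^{-1/2}\big(\langle\nu_s,B_s^\eta g_s\rangle
  +Q_s(g_s)\big)\dd s.
\end{align*}

\subsection{Estimate of $I_1$ and $I_2$}

The term $I_1$ is the centered mean of $N$ i.i.d.\ variables with values in
$[-1,1]$. Hoeffding's inequality $\Prob(|I_1|>r)\le2e^{-Nr^2/2}$ implies that
$\E|I_1|^p\le CN^{-p/2}$.

For $I_2$, the pointwise bound $|\na\psi|^2\le C/(t-s)$ is not integrable.
Instead, we read It\^o's formula for a single particle as a formula for its
martingale part:
$$
  M_i(r)=\psi(r,X_i(r))-\psi(0,\zeta_i)
  -\int_0^r(t-s)^{-1/2}(g_s\cdot K^\eta*\mu_s^\eta)(X_i(s))\dd s.
$$
By \eqref{3.B} and \eqref{3.Q}, we have $|K^\eta*\mu_s^\eta|\le C+R_s$. Since
$\int_0^\tau R_s^p\dd s\le1$ and $p>2$, H\"older's inequality shows that
$|M_i(r)|\le C$ for $r\le t\wedge\tau$. By the BDG inequality,
$\E[M_i]_{t\wedge\tau}^{p/2}\le C$. The $M_i$ are driven by independent
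Brownian motions, so their quadratic variations add. The BDG and Jensen
inequalities now give
$$
  \E\big(|I_2|^p\one_{\{t\le\tau\}}\big)
  \le CN^{-p/2}\,\E\bigg(\frac1N\sum_{i=1}^N[M_i]_{t\wedge\tau}\bigg)^{p/2}
  \le CN^{-p/2}.
$$

\subsection{Estimate of $I_3$}

Because of $p>4$, the function $s\mapsto(t-s)^{-1/2}$ belongs to
$L^{p/(p-2)}(0,t)$. We apply \eqref{3.Q} and H\"older's inequality with
exponents $p/(p-2)$, $p$, $p$:
$$
  |I_3|^p\le C\int_0^t|\langle\nu_s,B_s^\eta g_s\rangle|^p\dd s
  +C\int_0^tR_s^p\dd s\int_0^tS_s(g_s)^p\dd s.
$$
On the event $\{t\le\tau\}$, the integral of $R_s^p$ is at most one. The test
functions $B_s^\eta g_s$ and $e_kn_k\cdot g_s$ are deterministic, continuous,
and bounded by $C$. Using $\one_{\{t\le\tau\}}\le\one_{\{s\le\tau\}}$ and
Fubini's theorem, we obtain
$$
  \E\big(|I_3|^p\one_{\{t\le\tau\}}\big)\le C\int_0^ta(s)\dd s.
$$
This proves \eqref{4.claim}.

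\subsection{End of the proof}

Gronwall's lemma yields $a(T)\le CN^{-p/2}$. If $\tau<T$, then
$\int_0^\tau R_s^p\dd s=1$. Therefore,
$$
  \Prob(\tau<T)\le\int_0^T\E\big(R_s^p\one_{\{s\le\tau\}}\big)\dd s
  \le TL^pa(T)\le CN^{-\delta p}\le CN^{-q/2}.
$$
For $\|\phi\|_\infty\le1$ and $t\le T$, we conclude that
$$
  \E|\langle\nu_t,\phi\rangle|^q\le a(T)^{q/p}+2^q\Prob(\tau<T)\le CN^{-q/2},
$$
which is Theorem \ref{thm.mom}. \qed

\medskip
For any $p\ge2$ and any deterministic $g\in C_b$, the theorem gives
$\E R_t^p\le CL^pN^{-p/2}$ and $\E S_t(g)^p\le C\|g\|_\infty^pN^{-p/2}$.
Combining this with \eqref{3.Q} for $p=4$, we record that
\begin{equation}\label{4.RQ}
  \E R_t^p\le CN^{-\delta p},\qquad
  \big(\E|Q_t(g)|^2\big)^{1/2}\le CN^{-1/2-\delta}\|g\|_\infty.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Fluctuations}\label{sec.fluct}

\begin{proof}[Proof of Theorem \ref{thm.fluct}]
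Let $v=T_\phi^t$. By Lemma \ref{lem.dual}, the functions $v$, $\na v$, and
$(\pa_r+\sigma\Delta)v=-B_r\na v$ are bounded and continuous.

{\em Step 1: Reduction to a martingale.} Lemma \ref{lem.ito} shows that
$$
  \langle\F(t),\phi\rangle=\langle\F(s),v(s)\rangle+M+J,
$$
where
\begin{align*}
  M&=\sqrt{\frac{2\sigma}{N}}\sum_{i=1}^N\int_s^t
  \na v(r,X_i(r))\cdot\dd W_i(r), \\
  J&=\int_s^t\big(\langle\F(r),(B_r^\eta-B_r)\na v\rangle
  +\sqrt NQ_r(\na v)\big)\dd r.
\end{align*}
Theorem \ref{thm.mom} together with \eqref{3.B} and \eqref{4.RQ} gives
$\E|J|\le C(\eta+N^{-\delta})$. The quadratic variation of $M$ and its expected
limit are
$$
  [M]=2\sigma\int_s^t\langle\mu_r^\eta,|\na v|^2\rangle\dd r,\qquad
  \Sigma=2\sigma\int_s^t\langle u_r,|\na v|^2\rangle\dd r.
$$
Both are bounded by a deterministic constant. Writing
$\mu^\eta-u=\nu+(\bu-u)$, we deduce from Theorem \ref{thm.mom} and \eqref{3.B}
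that $\E|[M]-\Sigma|\le C(N^{-1/2}+\eta)$.

{\em Step 2: The characteristic function.} The variable
$D=\exp(\ii\theta M+\theta^2[M]/2)$ is the terminal value of an exponential
local martingale that equals one at time $s$. This local martingale is bounded,
so $\E(D|\mathscr G_s)=1$. As $\mathscr F_s\subset\mathscr G_s$, also
$\E(D|\mathscr F_s)=1$. The variable
$$
  U=\exp\big(\ii\theta\langle\F(s),v(s)\rangle-\theta^2\Sigma/2\big)
$$
is $\mathscr F_s$-measurable, since $v(s)$ is a bounded pointwise limit of
Schwartz functions. Hence $\E(UD|\mathscr F_s)=U$. Finally,
$$
  \big|e^{\ii\theta\langle\F(t),\phi\rangle}-UD\big|
  =\big|e^{\ii\theta J}-e^{\theta^2([M]-\Sigma)/2}\big|
  \le|\theta||J|+C\big|[M]-\Sigma\big|.
$$
Conditioning on $\mathscr F_s$ and using Step 1, we arrive at
$$
  \E\big|\E\big(e^{\ii\theta\langle\F(t),\phi\rangle}\big|\mathscr F_s\big)
  -U\big|\le C(\eta+N^{-\delta}). \qedhere
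$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro.law}]
Take $s=0$. The classical central limit theorem applies to
$\langle\F(0),v(0)\rangle$, a normalized centered sum of the bounded i.i.d.\
variables $v(0,\zeta_i)$. Thus $\E U$ converges to the characteristic function
of the stated Gaussian law, and L\'evy's continuity theorem finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Mean-field estimates}\label{sec.mf}

We prove Corollary \ref{coro.mf}. This section is not needed for the central
limit theorem.

\subsection{Convergence in probability}

By \eqref{3.B}, the field $K^\eta*\bu$ is Lipschitz continuous uniformly in
$N$. Subtracting \eqref{1.barX} from \eqref{1.X} and using \eqref{3.Q}, we get
$|\frac{\dd}{\dd t}(X_i-\bar X_i)|\le C|X_i-\bar X_i|+R_t$. Consequently,
$$
  \sup_{t\le T}\max_{i\le N}|X_i(t)-\bar X_i(t)|\le C\int_0^TR_t\dd t.
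$$
By \eqref{4.RQ} and Markov's inequality, the probability in \eqref{1.prob} is
at most $CN^{(\alpha-\delta)p}$. It remains to choose $p$ large.

\subsection{Mean-square convergence}

Fix $k\in\R^d$, and set $z_t=\langle\nu_t,e_k\rangle$ and $b=\sigma|k|^2$.
Lemma \ref{lem.ito} with $\psi=e_k$ reads $z_t=y_t-b\int_0^tz_s\dd s$, where
$$
  y_t=z_0+\frac{\sqrt{2\sigma}}{N}\sum_{i=1}^N\int_0^t
  \na e_k(X_i)\cdot\dd W_i
  +\int_0^t\big(\langle\nu_s,B_s^\eta\na e_k\rangle+Q_s(\na e_k)\big)\dd s.
$$
Solving for $z$ gives $z_t=y_t-b\int_0^te^{-b(t-s)}y_s\dd s$, so
$\sup_t|z_t|\le2\sup_t|y_t|$. The BDG inequality, Theorem \ref{thm.mom},
\eqref{3.B}, and \eqref{4.RQ} imply that
$\E\sup_t|y_t|^2\le C(1+|k|^2)/N$. Moreover, $\E|z_t|^2\le C/N$ by Theorem
\ref{thm.mom}. Since $|\widehat{Z^\eta}|^2=\widehat{V^\eta}$, Plancherel's
theorem and Lemma \ref{lem.fourier} bound the left-hand side of \eqref{1.L2} by
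$$
  \frac CN\int_{\R^d}(1+|k|^2)\widehat{V^\eta}(k)\dd k
  \le\frac CN\eta^{-\lambda-2}=CN^{-1+\beta(\lambda+2)}.
$$
This finishes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Estimates for the Riesz kernel}\label{sec.riesz}

\begin{lemma}[Fourier representation]\label{lem.fourier}
It holds that $\widehat{V^\eta}\ge0$ and
$\int|k|^j\widehat{V^\eta}(k)\dd k=c_j\eta^{-\lambda-j}$ with $0<c_j<\infty$
for every $j\ge0$. Moreover, \eqref{3.K} is valid.
\end{lemma}

\begin{proof}
The Fourier transform of $\Phi$ is $c|k|^{\lambda-d}$ with $c>0$
\cite[Theorem 5.9]{LiLo01}, and $\widehat\xi$ is a real Schwartz function. Thus
$\widehat{V^\eta}(k)=c|k|^{\lambda-d}\widehat\xi(\eta k)^2$. The integrals
converge because $\lambda>0$, and their values follow by scaling. Fourier
inversion gives \eqref{3.K} with $\rho(\dd k)$ proportional to
$|k|\widehat{V^\eta}(k)\dd k$.
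\end{proof}

Fix $m$ with $d/(d-\lambda-2)<m<\infty$. Let $\Y=L^1(\R^d)\cap L^m(\R^d)$, and
set $K^0=K$.

\begin{lemma}[Convolution estimates]\label{lem.K}
For $0\le\eta\le1$ and $z\in\Y$,
$$
  \big\|(|K^\eta|+|\mathrm DK^\eta|)*|z|\big\|_\infty\le C\|z\|_\Y,\qquad
  \big\||K^\eta-K|*|z|\big\|_\infty\le C\eta\|z\|_\Y.
$$
\end{lemma}

\begin{proof}
The function $|K|+|\mathrm DK|\le C(|x|^{-\lambda-1}+|x|^{-\lambda-2})$ is
bounded outside the unit ball and belongs to $L^{m/(m-1)}$ inside it.
H\"older's inequality gives the first estimate for $\eta=0$, and averaging with
$\chi^\eta$ gives it for $\eta>0$. The second estimate follows from the first
one and
$$
  |K^\eta-K|(x)\le\int_{\R^d}\chi^\eta(y)|y|\int_0^1
  |\mathrm DK(x-\vartheta y)|\dd\vartheta\dd y\quad\mbox{for a.e. }x. \qedhere
$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{PDE analysis}\label{sec.pde}

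\subsection{The nonlinear equations}

A mild solution to \eqref{1.baru}, or to \eqref{1.u} if $\eta=0$, is a function
$w\in C([0,T];\Y)$ such that
\begin{equation}\label{B.mild}
  w_t=P_tu_0-\int_0^t\diver P_{t-s}(w_sK^\eta*w_s)\dd s.
\end{equation}

\begin{lemma}\label{lem.pde}
Let (A1)--(A3) hold. Then \eqref{1.u} has a unique mild solution $u$. For
$0<\eta\le1$ and $t\le T$,
$$
  \|\bu_t\|_\Y\le C,\qquad\|\bu_t-u_t\|_\Y\le C\eta,
$$
and the estimates \eqref{3.B} hold.
\end{lemma}

\begin{proof}
{\em Step 1: Uniform bound.} For fixed $\eta>0$, the probability density
$w=\bu$ solves a linear parabolic equation whose drift is bounded together with
all its spatial derivatives. Thus $w$ is a mild solution, it is continuous in
time with values in every $L^q$, $q<\infty$, and it is smooth and positive for
$t>0$. Testing with $qw^{q-1}$ for $1<q<\infty$ and setting $h=w^{q/2}$, we
find that
\begin{equation}\label{B.energy}
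\begin{aligned}
  \frac{1}{q-1}\frac{\dd}{\dd t}\|w\|_q^q+\frac{4\sigma}{q}\|\na h\|_2^2
  &=-\int_{\R^d}h^2\diver(K^\eta*w)\dd x \\
  &\le\int_{\R^d}h^2\,(|\Delta\Phi|*\chi^\eta*w)\dd x.
\end{aligned}
\end{equation}
By \eqref{1.HLS}, the last integral is at most $C_*\|w\|_{p^*}\|\na h\|_2^2$.
So $\|w\|_q$ does not increase as long as $C_*\|w\|_{p^*}\le4\sigma/q$. Taking
$q=p^*$, Assumption (A3) and continuity show that
$\|w_t\|_{p^*}\le\|u_0\|_{p^*}$ for all $t$. Since the inequality in (A3) is
strict, there is $p_0>p^*$ with $C_*\|u_0\|_{p^*}\le4\sigma/p_0$. Hence also
$\|w_t\|_{p_0}\le\|u_0\|_{p_0}$.

Now let $q=m$ and split $w=(w-A)_++\min\{w,A\}$. We have
$$
  \|(w-A)_+\|_{p^*}^{p^*}\le A^{p^*-p_0}\|u_0\|_{p_0}^{p_0},\qquad
  \big\||\Delta\Phi|*\min\{w,A\}\big\|_\infty\le C(A+1).
$$
Choose $A$, independently of $\eta$ and $t$, so large that
$C_*\|(w-A)_+\|_{p^*}\le4\sigma/m$. By \eqref{1.HLS}, the contribution of
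$(w-A)_+$ to \eqref{B.energy} is then absorbed by the gradient term. This
leaves $\frac{\dd}{\dd t}\|w\|_m^m\le C(A+1)\|w\|_m^m$, and therefore
$\|w_t\|_\Y\le C$.

{\em Step 2: Convergence.} Let $w$ and $w'$ solve \eqref{B.mild} with
parameters $\eta,\eta'\in[0,1]$. By Lemma \ref{lem.K},
$$
  \|wK^\eta*w-w'K^{\eta'}*w'\|_\Y\le C(\eta+\eta')+C\|w-w'\|_\Y,
$$
where $C$ depends only on bounds for $w$ and $w'$ in $\Y$. It follows that
$$
  \|w_t-w_t'\|_\Y\le C(\eta+\eta')
  +C\int_0^t(t-s)^{-1/2}\|w_s-w_s'\|_\Y\dd s.
$$
We multiply by $e^{-\ell t}$ and take the supremum over $t\le T$. As
$\int_0^\infty s^{-1/2}e^{-\ell s}\dd s=\sqrt{\pi/\ell}$, the last term is
absorbed for large $\ell$. Thus $\sup_t\|w_t-w_t'\|_\Y\le C(\eta+\eta')$. By
Step 1, $(\bu)$ is a Cauchy family in $C([0,T];\Y)$ as $\eta\to0$, and its
limit $u$ solves \eqref{B.mild} with $\eta=0$. The choice $\eta'=0$ gives the
rate, and $\eta=\eta'=0$ gives uniqueness.

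Finally, \eqref{3.B} follows from these bounds, Lemma \ref{lem.K}, and
\begin{align*}
  |B^\eta g|&\le2\|g\|_\infty\,|K^\eta|*\bu, \\
  |(B^\eta-B)g|&\le2\|g\|_\infty\big(|K^\eta-K|*\bu+|K|*|\bu-u|\big). \qedhere
\end{align*}
\end{proof}

\subsection{The backward problem}

\begin{lemma}\label{lem.dual}
Let $\phi\in C_b^1(\R^d)$ and $t\le T$. There is a unique function
$v=T_\phi^t$ with $v,\na v\in C_b([0,t]\times\R^d)$ and
$$
  v(s)=P_{t-s}\phi+\int_s^tP_{r-s}B_r\na v(r)\dd r.
$$
It satisfies $\|v(s)\|_{C_b^1}\le C\|\phi\|_{C_b^1}$, the function $B\na v$ is
bounded and continuous, and \eqref{1.back} holds in the sense of distributions.
\end{lemma}

\begin{proof}
For $g\in C_b([0,t]\times\R^d;\R^d)$, both $u$ and $ug$ are continuous in time
with values in $\Y$. By Lemma \ref{lem.K}, the function
$Bg=g\cdot K*u-K*(ug)$ is continuous and
$\|B_rg\|_\infty\le C\|g(r)\|_\infty$. Hence
$$
  \|P_{r-s}B_r\na v(r)\|_{C_b^1}\le C(r-s)^{-1/2}\|v(r)\|_{C_b^1}.
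$$
For large $\ell$, the integral operator is therefore a contraction in the norm
$\sup_se^{-\ell(t-s)}\|v(s)\|_{C_b^1}$. Banach's fixed-point theorem gives
existence, uniqueness, and the bound. The equation follows from Duhamel's
formula.
\end{proof}

\begin{remark}[Coulomb potentials]\rm
Let $d-2\le\lambda<d-1$ and $d/(d-\lambda-1)<m<\infty$. In place of (A3),
\emph{assume} that $\bu$ is bounded in $C([0,T];\Y)$ uniformly in $\eta$. Then
$K$ is the sum of a function in $L^{m/(m-1)}$ and a bounded Lipschitz function.
So Lemma \ref{lem.K} holds without the term $\mathrm DK^\eta$ and with $o(1)$
in place of $C\eta$, and $K*z$ is continuous for $z\in\Y$. Step 2 of Lemma
\ref{lem.pde}, Lemma \ref{lem.dual}, and Sections \ref{sec.mom} and
\ref{sec.fluct} use no bound on $\mathrm DK^\eta$. Under this assumption,
Theorems \ref{thm.mom} and \ref{thm.fluct} therefore remain valid, the latter
with $o(1)$ in place of $N^{-\beta}$.
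\qed\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
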